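\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Adjoint transforms of minimal surfaces via potentials]{Adjoint transforms of minimal surfaces in space forms via potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Wang characterized the minimal surfaces in space forms, among Willmore surfaces in $S^{n+2}$, by their normalized potentials. We extend his characterization to the surfaces obtained from minimal surfaces by $j$ adjoint transforms, for every $j$. The surfaces which arise in this way from minimal surfaces in $\R^{n+2}$ are exactly the Willmore surfaces of finite uniton type. At most $\lfloor n/2\rfloor$ transforms are needed, and this bound is sharp. The least number of transforms is determined by the nilpotent type of the potential, which gives a geometric meaning to every type in Wang's list. As applications, every Willmore two-sphere, totally isotropic or not, is an iterated adjoint transform of a Euclidean minimal surface, and its Willmore energy is an integer multiple of $4\pi$ in every codimension.
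\end{abstract}

\maketitle

\section{Introduction}

The nilpotent potentials of Willmore surfaces of finite uniton type were sorted into finitely many types in \cite{Wang-1}. In \cite{Wang-2} the first type was identified with the minimal surfaces in $\R^{n+2}$, and the potentials of minimal surfaces in $S^{n+2}$ and $\mathbb H^{n+2}$ were found as well. Our aim is to show that these results are the case $j=0$ of theorems about $j$-fold adjoint transforms of minimal surfaces. In particular we obtain the geometric description of all the remaining types, which is recorded as unclear in \cite[Section 1.2]{MPW}.

By a \emph{Willmore surface} we mean a strong Willmore map $y=[Y]:M\to S^{n+2}$ of a connected Riemann surface, in the sense of \cite{DoWa1}. Thus $y$ is smooth, it is a conformal Willmore immersion on an open dense set, and its oriented conformal Gauss map
\[V=\mathrm{Span}\{Y,\ \mathrm{Re}\,Y_z,\ \mathrm{Im}\,Y_z,\ Y_{z\bar z}\}\subset\R^{1,n+3}\]
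extends smoothly to $M$. Let $M=\D$ be the disk or the plane, with a base point $z_0$, and move $y$ so that $V(z_0)=\R^{1,3}$. Let $F$ be an extended frame with $F(z_0,\lambda)=I$. Off a discrete set there is a Birkhoff splitting $F=F_-F_+$ with $F_-=I$ at $\lambda=\infty$, and the normalized potential is the meromorphic form
\begin{equation}\label{eq-eta}
\eta=F_-^{-1}dF_-=\lambda^{-1}\eta_{-1}dz,\quad
\eta_{-1}=\begin{pmatrix}0&\hat B_1\\-\hat B_1^tI_{1,3}&0\end{pmatrix},\quad \hat B_1^tI_{1,3}\hat B_1=0,
\end{equation}
where $I_{1,3}=\mathrm{diag}(-1,1,1,1)$; see \cite{DPW,DoWa1}. The surface is of \emph{finite uniton type} if $F$ is a Laurent polynomial in $\lambda$.

An \emph{adjoint transform} \cite{Ma} of a Willmore immersion $y$ is a map $\hat y=[\hat Y]$ into $S^{n+2}$, nowhere equal to $y$, such that
\begin{equation}\label{eq-adj}
\hat Y\in V,\qquad \la\hat Y_z,\hat Y_z\ra=0,\qquad \la Y\wedge Y_z,\hat Y\wedge\hat Y_z\ra=0.
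\end{equation}
Ma proved that $\hat y$ is Willmore where it is immersed, and that $y$ is then an adjoint transform of $\hat y$. We say that $y$ is \emph{$j$ steps from $y_0$} if on some non-empty open set there is a chain of Willmore immersions $y_0,y_1,\dots,y_j=y$, each an adjoint transform of the preceding one. The \emph{depth} $\delta(y)$ is the least $j$ for which $y_0$ can be taken M\"obius equivalent to a minimal surface in $\R^{n+2}$. If there is no such $j$, we set $\delta(y)=\infty$.

\begin{theorem}\label{th-uniton}
For a Willmore surface $y:\D\to S^{n+2}$ the following are equivalent:
\begin{enumerate}
\item $\delta(y)<\infty$;
\item $\delta(y)\le\lfloor n/2\rfloor$;
\item $y$ is of finite uniton type;
\item $F_-$ is a polynomial in $\lambda^{-1}$ of degree at most $4$.
\end{enumerate}
Moreover, each of the numbers $0,1,\dots,\lfloor n/2\rfloor$ is the depth of an immersed Willmore two-sphere in $S^{n+2}$.
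\end{theorem}

To find the exact depth, call a meromorphic potential of the shape \eqref{eq-eta} \emph{canonical with $j$ pairs} if
\begin{equation}\label{eq-can}
\hat B_1=(\mathbf v_1,i\mathbf v_1,\dots,\mathbf v_j,i\mathbf v_j,\mathbf w_1,\dots,\mathbf w_{n-2j}),\qquad
\mathbf w_l=(f_l,f_l,g_l,ig_l)^t.
\end{equation}
For even $n$ this is type $(j+1)$ of \cite[Theorem 3.1]{Wang-1}. A potential $\tilde\eta$ \emph{produces} $y$ with the initial condition $C$ if an extended frame of $y$ has the form $\Psi\tilde F_+$ near $z_0$, where $d\Psi=\Psi\tilde\eta$, $\Psi(z_0)=C$, and $\tilde F_+$ takes values in the twisted loops which extend holomorphically to $|\lambda|<1$.

\begin{theorem}\label{th-canonical}
Let $y:\D\to S^{n+2}$ be a Willmore surface.
\begin{enumerate}
\item If $y$ is produced by a canonical potential with $j$ pairs and any initial condition, then $\delta(y)\le j$.
\item Let $\delta(y)=j<\infty$, and let $z_0$ lie outside a certain discrete set. Then, up to a M\"obius transformation, $y$ is produced by a canonical potential with $j$ pairs and a polynomial initial condition $C=\exp(\lambda X_1+\lambda^2X_2)$. For $j=0$ every base point is allowed and $C=I$.
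\end{enumerate}
Hence $\delta(y)$ is the least number of pairs in a canonical potential for $y$.
\end{theorem}

The three space forms are distinguished by the following known fact.

\begin{lemma}[\cite{Helein,Xia-Shen}; see {\cite[Lemma 1.2]{Wang-2}}]\label{lem-vector}
A Willmore surface is M\"obius equivalent to a minimal surface in $\R^{n+2}$, $S^{n+2}$ or $\mathbb H^{n+2}$ exactly when $V$ contains a non-zero constant vector which is, respectively, lightlike, timelike or spacelike.
\end{lemma}

The next theorem treats all three, directly in terms of the normalized potential at an arbitrary base point. Let $H$ be the space of formal Laurent series $\sum_{i\ge i_0}\lambda^iu_i$ with $u_i\in\C^{1,3}$ for even $i$ and $u_i\in\C^n$ for odd $i$. Let $H_r$ consist of the series with $u_i=0$ for $i<r$, and let $(u,w)$ be the constant term of the complex bilinear product $\la u,w\ra$. Consider a holomorphic family $P(z)$ of isotropic subspaces of $\C^n$, over a non-empty open set where the Birkhoff splitting holds. Put $\partial=\frac{d}{dz}+\lambda^{-1}\eta_{-1}$. We say that $P$ satisfies $(I_r)$ if
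\[(\partial^bu,\partial^cw)=0\quad\hbox{for } 0\le b,c\le r\hbox{ and all holomorphic sections $u,w$ of }\lambda P^\perp+H_2 .\]
This is a finite system of algebraic differential equations for $P$ and $\hat B_1$.

\begin{theorem}\label{th-spaceform}
Let $y:\D\to S^{n+2}$ be a Willmore surface with normalized potential \eqref{eq-eta}, and let $j\ge0$.
\begin{enumerate}
\item $y$ is at most $j$ steps from a minimal surface in $\R^{n+2}$ if and only if, for some $a\le j$, an $a$-dimensional family $P$ satisfies $(I_{a+2})$.
\item Assume that $j=0$ or that the conditions in $(1)$ fail. Then $y$ is at most $j$ steps from a minimal surface in $S^{n+2}$ $($resp. $\mathbb H^{n+2})$ if and only if, for some $a\le j$, there are an $a$-dimensional family $P$ satisfying $(I_{a+1})$ and a constant loop
\[v=\lambda^{-1}p+v_0+\lambda\bar p,\qquad v_0\in\R^{1,3},\ p\in\C^n,\]
such that $\la v,v\ra\equiv-1$ $($resp. $+1)$ and $F_-^{-1}v\in\lambda^{-1}P+H_0$.
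\end{enumerate}
\end{theorem}

Together, (1) and (2) characterize all surfaces which are at most $j$ steps from a minimal surface in some space form. For $j=0$ they reduce to Theorem 1.3 of \cite{Wang-2} for Willmore surfaces. The assumption in (2) cannot be omitted. Both points are explained in Remark \ref{rem-zero}.

For closed surfaces we obtain the following.

\begin{theorem}\label{th-sphere}
Let $y:M\to S^{n+2}$ be a Willmore surface with $M=S^2$. More generally, let $M$ be compact and let the connections \eqref{eq-nabla} have trivial monodromy for all $\lambda\in S^1$.
\begin{enumerate}
\item On an open dense subset of $M$, the surface $y$ is obtained by $\delta(y)\le\lfloor n/2\rfloor$ adjoint transforms from a minimal surface $\mathrm{Re}\,X$ in $\R^{n+2}$, where $X$ is a meromorphic null curve on $M$.
\item $\int_M(|\vec H|^2+1)\,dM\in4\pi\mathbb Z$, where $\vec H$ is the mean curvature vector in $S^{n+2}$.
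\end{enumerate}
\end{theorem}

Willmore two-spheres were classified in $S^3$ by Bryant \cite{Bryant}, in $S^4$ by Ejiri \cite{Ejiri} (see also \cite{Montiel}), and in $S^5$ by Ma, Wang and Wang \cite{MWW}. The closest work to ours is the classification in all dimensions by Ma, Pedit and Wang \cite{MPW}. They show that an immersed Willmore two-sphere is either totally isotropic, and then the projection of a special twistor curve, or a Euclidean minimal surface, or an iterated adjoint transform of one. They count the steps by isotropy orders, and their proof rests on the vanishing of holomorphic differentials on $S^2$. Theorem \ref{th-uniton} needs no global hypothesis, is an equivalence, and includes the totally isotropic surfaces of finite uniton type. The quantization in Theorem \ref{th-sphere}(2) is known for Willmore two-spheres in $S^3$ and $S^4$ \cite{Bryant,Montiel} and for minimal two-spheres \cite{Barbosa}. We know of no earlier proof in general. We do not study which null curves and chains lead to unbranched spheres.

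Our tool is Segal's Grassmannian model \cite{Segal} for the theory of Uhlenbeck \cite{Uh} and Burstall--Guest \cite{BuGu}, a theory which was adapted to Willmore surfaces in \cite{DoWa2}. In this model a Willmore surface is a holomorphic curve of Lagrangian lattices, and an adjoint transform changes the lattice in one dimension. We choose the transforms so as to approach a constant lattice. The plan of transforming a Willmore surface until it degenerates to a point comes from \cite{LP,MWW,MPW}.

Section 2 introduces the lattices and states four technical lemmas. Section 3 derives the theorems on potentials from them. Section 4 treats two-spheres and the sharpness of the bound. The technical lemmas are proved in Section 5.

\section{Willmore surfaces as curves of lattices}

\subsection{Preliminary}
From now on $V$ and $V^\perp$ are complexified. Write $d=D+A\,dz+\bar A\,d\bar z$, where $D$ preserves $V$ and $V^\perp$ and the skew operator $A$ interchanges them. For the canonical lift $Y$, the conformal Hopf differential $\kappa$ and $\psi\in V^\perp$, the structure equations \cite{BPP} give
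\begin{equation}\label{eq-structure}
\begin{gathered}
AY=AY_{\bar z}=0,\qquad AY_z=\kappa,\qquad D_{\bar z}Y_{\bar z}\in\C Y,\\
A\psi=2\la\psi,D_{\bar z}\kappa\ra Y-2\la\psi,\kappa\ra Y_{\bar z}.
\end{gathered}
\end{equation}
A conformal immersion is Willmore if and only if $V$ is harmonic \cite{Bryant,Ejiri}, that is, if and only if
\begin{equation}\label{eq-nabla}
\nabla=D+\lambda^{-1}A\,dz+\lambda\bar A\,d\bar z
\end{equation}
is flat for all $\lambda$. In that case $V$ is real analytic, and we take frames to be real analytic. Put $\partial=\nabla_{z}$ and $\bar\partial=\nabla_{\bar z}$.

Let $\HH$ be the bundle of formal Laurent series $\sum_{i\ge i_0}\lambda^iu_i$ with $u_i\in V$ for even $i$ and $u_i\in V^\perp$ for odd $i$. Define $W_r\subset\HH$ and $(\,,)$ in the same way as $H_r$ and $(\,,)$ above. Then $W_r^\perp=W_{1-r}$, and $\nabla$ acts on $\HH$ preserving both products. A Laurent polynomial is \emph{real} if it is real for $|\lambda|=1$.

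We use three pictures of $\HH$. The frame $F|_{\lambda=1}$ identifies $(\HH,W_r,\nabla)$ with $(H,H_r,d+F^{-1}dF)$. Applying $F_+$ turns this into $(H,H_r,d+\eta)$. If $F$ is a Laurent polynomial, applying $F$ instead turns it into $(H,FH_r,d)$.

A \emph{lattice} is a subspace $L$ of a fibre of $\HH$ with $\lambda^2L\subset L$ and $W_r\subset L\subset W_{1-r}$ for some $r$. Linear algebra with lattices thus takes place in the finite-dimensional non-degenerate spaces $W_{1-r}/W_r$. We call $L$ \emph{isotropic} if $L\subset L^\perp$, \emph{Lagrangian} if $L=L^\perp$, and \emph{integral} if $\la u,w\ra$ has no pole at $\lambda=0$ for all $u,w\in L$. Isotropic lattices are integral because $\lambda^2L\subset L$. The lattice $W_0$ is integral too.

A \emph{holomorphic lattice} is a smooth $\bar\partial$-invariant family of lattices, hence a holomorphic subbundle of some $W_{1-r}/W_r$. Sums, intersections and the derived lattices
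\[L^{(0)}=L,\qquad L^{(i+1)}=L^{(i)}+\partial L^{(i)}\]
are formed at generic points and extended holomorphically over the isolated remaining points. Dimensions are understood at generic points, and in local arguments we shrink the domain without comment. The \emph{growth} of $L$ is $\gamma(L)=\dim L^{(1)}/L$, and $L$ is \emph{parallel} if $\gamma(L)=0$. We need three elementary facts.
\begin{itemize}
\item[(G1)] $\gamma(L^{(1)})\le\gamma(L)$, since $\partial$ maps $L^{(1)}/L$ onto $L^{(2)}/L^{(1)}$.
\item[(G2)] If $L$ is Lagrangian, then $\gamma(L)$ is even, since it is the rank of the skew tensor $(\partial u,w)$ on $L$.
\item[(G3)] $\partial\big((L^{(1)})^\perp\big)\subset L^\perp$, by the Leibniz rule.
\end{itemize}

Let $E=\mathrm{Span}\{Y,Y_{\bar z}\}$. This is the isotropic plane of $V$ through $Y$ selected by the orientation, so it extends smoothly over the branch points. Set
\[U=E+W_1 .\]
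By \eqref{eq-structure}, $U$ is a holomorphic Lagrangian lattice and
\begin{equation}\label{eq-U}
W_1^{(1)}\subset U,\qquad U^{(1)}=W_0 .
\end{equation}
The holomorphic skew form $\omega(u,w)=(\partial u,w)\,dz$ on $U$ has kernel $W_1$ at the immersed points. Therefore
\begin{equation}\label{eq-kernel}
\hbox{a section $u$ of $U$ lies in $W_1$ if and only if $\partial u\in U$.}
\end{equation}
The real Laurent polynomials in $W_0$ are the real vectors of $V$. Those in $U$ are the real multiples of $Y$, so $U$ determines $y$. We write $U(y)$ and $W_r(y)$ when several surfaces occur. Note also that a constant vector contained in $V$ is a parallel section of $W_0$.

Finally, a holomorphic lattice $N\subset W_1$ is \emph{admissible of rank $a$} if $N^\perp$ is integral and $\dim W_1/N=a$. Looking at leading coefficients, we see that this means
\begin{equation}\label{eq-adm}
N=\lambda P^\perp+W_2,\qquad N^\perp=\lambda^{-1}P+W_0,
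\end{equation}
for a holomorphic isotropic subbundle $P\subset V^\perp$ of rank $a$. In particular $a\le n/2$, and $N$ has codimension $a+2$ in every Lagrangian lattice containing it. In the picture $(H,H_r,d+\eta)$, condition $(I_r)$ says that $N^{(r)}$ is isotropic.

\subsection{Technical Lemmas}

\begin{lemma}\label{lem-adjoint}
Let $y$ be a Willmore immersion.
\begin{enumerate}
\item Let $\hat y$ be an adjoint transform of $y$, and consider the Lagrangian lattice
\[\hat U=\C\hat Y+(U\cap\hat Y^\perp),\qquad W_1\subset\hat U\subset W_0.\]
If $\hat y$ is constant, then $\hat U$ is parallel. If $\hat y$ is an immersion, there is an isomorphism from the bundle $\HH$ of $\hat y$ onto that of $y$ which preserves $\la\,,\ra$ and $\nabla$ and takes $U(\hat y)$ to $\hat U$. It is a real Laurent polynomial in $\lambda$, equal to the identity at $\lambda=1$.
\item Let $\hat U\supset W_1$ be a holomorphic Lagrangian lattice with $\dim\hat U/(U\cap\hat U)=1$. Suppose that $\la\partial s,\partial s\ra$ has no pole for some local section $s$ of $\hat U$ with $s\notin U$. Then on an open dense set $\hat U$ arises as in $(1)$ from an adjoint transform which is constant or an immersion.
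\end{enumerate}
\end{lemma}

Along a chain of adjoint transforms we identify all the bundles $\HH$ by these isomorphisms.

\begin{lemma}\label{lem-chain}
Let $y$ be $j$ steps from a surface $y_0$ which is minimal in a space form. Then on some open set $y$ has an admissible lattice $N$ of rank $a\le j$ with $N^{(a)}\subset W_1(y_0)$.
\end{lemma}

\begin{lemma}\label{lem-descent}
Let $U_\infty$ be a parallel Lagrangian lattice and $k=\dim U/(U\cap U_\infty)$. Then $y$ is at most $k-1$ steps from a minimal surface in $\R^{n+2}$. If $U_\infty$ is defined on all of $M$, the chain exists on an open dense set. Its lattices, including that of the constant adjoint transform of the minimal surface, are then holomorphic on all of $M$.
\end{lemma}

\begin{lemma}\label{lem-frenet}
Let $N$ be admissible of rank $a$, with $N^{(a+1)}$ isotropic.
\begin{enumerate}
\item If $N^{(a+2)}$ is isotropic, then locally there is a parallel Lagrangian lattice $U_\infty\supset N$ with $\dim U/(U\cap U_\infty)\le a+1$.
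\item Otherwise $y$ is at most $a$ steps from a Willmore immersion $y_0$ with $W_1(y_0)=N^{(a)}$.
\end{enumerate}
\end{lemma}

\section{Potentials of adjoint transforms of minimal surfaces}

We begin with a consequence of the four lemmas, valid on any Riemann surface.

\begin{lemma}\label{lem-depth}
Let $\delta(y)=j<\infty$. Then $j\le n/2$. On some open set there are an admissible lattice $N$ of rank $j$ and a parallel Lagrangian lattice $U_\infty$ with
\begin{equation}\label{eq-sandwich}
W_2\subset N\subset U_\infty\subset N^\perp\subset W_{-1},\qquad \dim U/(U\cap U_\infty)\le j+1 .
\end{equation}
\end{lemma}

\begin{proof}
Take a chain of length $j$. The constant lightlike vector of $y_0$ is an adjoint transform of $y_0$. By Lemma \ref{lem-adjoint}, $W_1(y_0)$ therefore lies in a parallel Lagrangian lattice. So does the lattice $N$ of Lemma \ref{lem-chain}, which has rank $a\le j$. Hence all $N^{(i)}$ are isotropic. Lemma \ref{lem-frenet}(1) provides $U_\infty$, and Lemma \ref{lem-descent} gives $\delta(y)\le a$. Thus $j=a\le n/2$.
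\end{proof}

\subsection{Proof of Theorem \ref{th-uniton}}
Lemma \ref{lem-depth} shows that (1) and (2) are equivalent.

Assume (3). In the picture $(H,FH_r,d)$ constant lattices are parallel. Lemma \ref{lem-descent}, applied to the fibre of $U$ at $z_0$, gives (1).

Assume (1), and let $q$ be a point near which \eqref{eq-sandwich} holds. Work in the picture $(H,H_r,d+F^{-1}dF)$, and let $u\in\lambda^2\C^{1,3}+\lambda^3\C^n$ be constant. Since $u$ is a section of the parallel lattice $U_\infty$,
\[F^{-1}\frac{\partial^{b+c}(Fu)}{\partial z^b\,\partial\bar z^c}=\partial^b\bar\partial^cu\in H_{-1}\qquad\hbox{at $q$, for all } b,c.\]
By real analyticity, $F(q)^{-1}F(z)u\in H_{-1}$ for all $z\in\D$. So $F(q)^{-1}F(z)$ has a pole of order at most $4$ at $\lambda=0$. Being real, it is a Laurent polynomial. Taking $z=z_0$ shows the same for $F(q)$, and (3) follows.

Now pass to the picture $(H,FH_r,d)$, where $U_\infty$ is constant. By analyticity,
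\begin{equation}\label{eq-global}
F(z)H_2\subset U_\infty\subset F(z)H_{-1}\qquad\hbox{for all }z\in\D .
\end{equation}
As $F(z_0)=I$, we get $F_-H_2=FH_2\subset H_{-1}$, which gives (4).

If (4) holds, the real loop $F=F_-F_+$ has a pole of order at most $4$ at $\lambda=0$, so (3) holds. The last assertion of the theorem is Example \ref{ex-sharp}. \hfill$\Box$

\subsection{Proof of Theorem \ref{th-spaceform}}
In (1), necessity follows from Lemma \ref{lem-depth}, because all $N^{(i)}$ lie in $U_\infty$. Sufficiency follows from Lemmas \ref{lem-frenet}(1) and \ref{lem-descent}.

For (2), let $y$ be at most $j$ steps from a surface $y_0$ whose conformal Gauss map contains a constant real vector $e$ with $\la e,e\ra=\mp1$. Take $N$ from Lemma \ref{lem-chain}. Then $N^{(a+1)}\subset U(y_0)$ is isotropic, and $e\in W_0(y_0)\subset N^\perp$. In the frame of $y$, the section $e$ is parallel and is a real Laurent polynomial in $H_{-1}$, so it has degree at most one. Thus $e=F^{-1}v$ for a constant real loop $v$. By analyticity $F^{-1}v$ has degree at most one on all of $\D$, and evaluating at $z_0$ gives the stated form of $v$. By \eqref{eq-adm}, the relation $e\in N^\perp$ reads $F_-^{-1}v\in\lambda^{-1}P+H_0$.

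Conversely, let $P$ and $v$ be given, and let $N$ be the lattice \eqref{eq-adm}. The real loop $e=F^{-1}v=F_+^{-1}F_-^{-1}v$ has at most a simple pole at $\lambda=0$. So it is a real Laurent polynomial, and a parallel section of $N^\perp$. Differentiating $(e,N)=0$ gives $e\perp N^{(a)}$.

If $j=0$, put $y_0=y$. If the conditions in (1) fail, then $N^{(a+2)}$ is not isotropic, and we take $y_0$ from Lemma \ref{lem-frenet}(2). In both cases $W_1(y_0)=N^{(a)}$, so $e\in W_0(y_0)$. Being real, $e$ is a vector in the conformal Gauss map of $y_0$. It is constant, because $\nabla=d$ at $\lambda=1$. Lemma \ref{lem-vector} completes the proof. \hfill$\Box$

\begin{remark}\label{rem-zero}
1. Let $j=0$, so that $P=0$. By Lemma \ref{lem-frenet}(1), $(I_2)$ holds exactly when $H_1$ lies in a parallel Lagrangian lattice $E_*+H_1$. This means that the columns of $\hat B_1$ lie in a fixed isotropic plane $E_*$, which is the condition in \cite[Theorem 1.3(1)]{Wang-2}. In (2) we get $p=0$ and $F_-^{-1}v_0=v_0$, that is, $v_0^tI_{1,3}\hat B_1=0$. This is \cite[Theorem 1.3(2),(3)]{Wang-2}, in the form given in \cite{WW}.

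2. Regard a non-planar minimal surface in $\R^3$ as a surface $y$ in $S^5$, so that the last two columns of $\hat B_1$ vanish. Then $p=\frac12(0,1,i)^t$, $P=\C p$ and $v_0=0$ satisfy the conditions in (2) for $\mathbb H^5$ with $j=1$. However, $A(V)$ is a non-null line, and the real vectors of $V$ killed by $A$ are spanned by $Y$ and the point at infinity. So $y$ is not minimal in $\mathbb H^5$, and its only adjoint transform is constant. The assumption in (2) is therefore needed.
\end{remark}

\subsection{Proof of Theorem \ref{th-canonical}}
For an isotropic subspace $P\subset\C^n$ and an isotropic plane $E_*\subset\C^{1,3}$, set
\[U_*=\lambda^{-1}P+E_*+\lambda P^\perp+H_2 .\]
This lattice is Lagrangian. A potential of the shape \eqref{eq-eta} maps it into itself if and only if
\begin{equation}\label{eq-BP}
\hat B_1P=0,\qquad \hat B_1P^\perp\subset E_* .
\end{equation}
An element of $O^+(1,3)\times O(n)$ moves $E_*$ to the span of $(1,1,0,0)^t$ and $(0,0,1,i)^t$, and $P$ to the span of the vectors $e_{2l-1}+ie_{2l}$, $l\le\dim P$. Then \eqref{eq-BP} becomes \eqref{eq-can} with $\dim P$ pairs.

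(1) The gauge $\tilde F_+$ identifies $(\HH,W_r,\nabla)$ with $(H,H_r,d+\tilde\eta)$. There $U_*$ is parallel and contains the admissible lattice $\lambda P^\perp+H_2$ of rank $j$. Lemmas \ref{lem-frenet}(1) and \ref{lem-descent} give $\delta(y)\le j$.

(2) By \eqref{eq-global}, the lattice $U_\infty$ of Lemma \ref{lem-depth} extends to $\D$ and lies between $W_2$ and $W_{-1}$. The holomorphic map $U_\infty\to W_{-1}/W_0$ has maximal rank $j'\le j$, attained off a discrete set. Choose $z_0$ where it is attained, and regard $U_\infty$ as a constant lattice in $H$. Then $U_\infty+H_0=\lambda^{-1}P+H_0$, with $P$ isotropic of dimension $j'$. Taking complements, $U_\infty\cap H_1=N_*$, where $N_*=\lambda P^\perp+H_2$.

We first construct $C$. Choose a linear map $f:P\to\C^{1,3}$ with $\lambda^{-1}p+f(p)\in U_\infty+H_1$ for $p\in P$. Let $X_1$ be the skew operator which interchanges $\C^n$ and $\C^{1,3}$, equals $f$ on $P$, and vanishes on $\bar P^\perp$. It maps $\C^{1,3}$ into $\bar P$. The lattice $\exp(-\lambda X_1)U_\infty$ contains $N_*$ and vectors $\lambda^{-1}p+\lambda X_2p$, $p\in P$, where $X_2:P\to\bar P$ is linear. Extend $X_2$ by zero on $\bar P^\perp$ and on $\C^{1,3}$. It is skew because the lattice is isotropic, and $X_1X_2=X_2X_1=X_1^3=X_2^2=0$. Put $C=\exp(\lambda X_1+\lambda^2X_2)$. The Lagrangian lattice $C^{-1}U_\infty$ contains $\lambda^{-1}P+N_*$, so it equals $U_*$ for some $E_*$.

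Next split $C^{-1}F=\tilde F_-\tilde F_+$. At $z_0$ this holds with $\tilde F_-=I$. By \cite{DPW}, $\tilde\eta=\tilde F_-^{-1}d\tilde F_-$ is a meromorphic potential of the shape \eqref{eq-eta}. It produces $y$ with the initial condition $C$, and $\tilde F_-$ is a polynomial in $\lambda^{-1}$. Near $z_0$ the Lagrangian lattice
\[L=\tilde F_-^{-1}U_*=\tilde F_+F^{-1}U_\infty\]
lies in $H_{-1}$, and its image in $H_{-1}/H_0$ has dimension $j'$.

Since $\tilde F_-^{-1}-I$ contains only negative powers of $\lambda$, the inclusion $L\subset H_{-1}$ forces $\tilde F_-^{-1}$ to fix $\lambda^{-1}P$. Counting dimensions, we get $\lambda^{-1}P\subset L\subset\lambda^{-1}P+H_0$, and hence $N_*\subset L$. For $e\in E_*$ we then have $\tilde F_-^{-1}e\in e+\lambda^{-1}P$, so $E_*\subset L$. Thus $L=U_*$, and $\tilde\eta$ satisfies \eqref{eq-BP}.

After a M\"obius transformation $\tilde\eta$ is canonical with $j'$ pairs, and (1) gives $j'=j$. For $j=0$ the rank is zero everywhere and $X_1=X_2=0$. \hfill$\Box$

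\section{Willmore two-spheres}

\subsection{Proof of Theorem \ref{th-sphere}(1)}
By the assumption on the monodromy there is a solution on $M$ of
\[\Phi_z=(\lambda^{-1}-1)\Phi A,\qquad\Phi_{\bar z}=(\lambda-1)\Phi\bar A,\qquad\Phi(z_0)=I .\]
We recall Uhlenbeck's argument \cite{Uh} that $\Phi$ is a Laurent polynomial; compare \cite{DoWa2}. Harmonicity gives $A_{\bar z}=[\bar A,A]$, and so
\[\Phi_{z\bar z}+\Phi_{\bar z}A+\Phi_z\bar A=0.\]
This equation is elliptic and does not involve $\lambda$. Hence the Fourier coefficients of $\Phi$ span a finite-dimensional space of real analytic functions, whose non-zero elements have bounded order of vanishing at $z_0$. The coefficient of $\lambda^i$ vanishes there to order at least $|i|$, so it is zero for large $|i|$.

Thus $\Phi$ identifies $(\HH,\nabla)$ with $(H,d)$ over $M$. Lemma \ref{lem-descent} gives $\delta(y)<\infty$, and Lemma \ref{lem-depth} gives $\delta(y)\le n/2$. The lattice $U_\infty$ of Lemma \ref{lem-depth} is constant, so it extends to $M$. By Lemma \ref{lem-descent} there is a chain of length $\delta(y)$ on an open dense set, with lattices holomorphic on $M$.

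Let $y_0$ be the first member of the chain, $[\hat Y]$ its constant adjoint transform, and $\hat U$ the corresponding constant lattice. Choose a constant lightlike $Y_o$ with $\la Y_o,\hat Y\ra=-1$, and identify $\{Y_o,\hat Y\}^\perp$ with $\R^{n+2}$. Let $\tau_x$ be the translation by $x$, so that $\tau_xY_o=Y_o+x+\frac12\la x,x\ra\hat Y$. Locally $y_0=[\tau_xY_o]$ with $x=\mathrm{Re}\,X$ for a holomorphic null curve $X$.

We use the gauge \eqref{eq-gauge} below. In the frame $\tau_x$ the connection $\nabla^\Pi$ is $d+\lambda^{-1}x_zdz+\lambda x_{\bar z}d\bar z$, where vectors act as infinitesimal translations. It is trivialized by the translation by $\frac12(\lambda^{-1}X+\lambda\bar X)$. In this trivialization the line $(U(y_0)+\hat U)/\hat U$ is spanned by
\[Y_o+\tfrac12\lambda^{-1}X+\tfrac18\lambda^{-2}\la X,X\ra\hat Y .\]
This line is a holomorphic map from $M$ to the projective space of $\lambda^{-2}\hat U/\hat U$, and two parallel trivializations differ by a constant. Hence $X$ extends meromorphically to $M$. Finally, $y_0$ is the value at $\lambda=1$ of the real line in $U(y_0)$, which is defined by real analytic linear equations on $M$. So the identity $y_0=\mathrm{Re}\,X$ persists on an open dense set. \hfill$\Box$

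\subsection{Proof of Theorem \ref{th-sphere}(2)}
As for harmonic maps into unitary groups \cite{Valli,Segal}, we express the energy as a degree. Use $\Phi$ to regard all lattices as subspaces of $H$, and choose $r$ with $H_r\subset W_1$ on $M$. Identify $Q=H_{1-r}/H_r$ with the Laurent polynomials in $H$ of degree less than $r$.

Let $R$ be the projection of the Laurent polynomials in $\HH$ onto their part with positive powers, transported by $\Phi$. It is self-adjoint for the Hermitian form $(u,\bar w)$, where $\bar\lambda=\lambda^{-1}$. It is the identity on the polynomials in $H_r$ and zero on their conjugates. So it preserves $Q$ and projects $Q$ onto a bundle isomorphic to $W_1/H_r$.

The derivative $dR=[\nabla,R]$ has only two components, namely $\lambda^{-1}A\,dz:\lambda V^\perp\to V$ and $-\lambda\bar A\,d\bar z:V\to\lambda V^\perp$. By \eqref{eq-structure}, $\bar AA\psi=-2\la\psi,\kappa\ra\bar\kappa$. The Chern--Weil formula gives
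\[\deg(W_1/H_r)=\frac{i}{2\pi}\int_M\mathrm{tr}(R\,dR\wedge dR)=-\frac1{2\pi}\int_M2i\la\kappa,\bar\kappa\ra\,dz\wedge d\bar z .\]
The last integrand is $(|\vec H|^2-K+1)\,dM$, where $K$ is the Gauss curvature.

The form $\omega$ is a non-zero holomorphic map from $\Lambda^2E$ to the canonical bundle. If it has $b$ zeros, counted with multiplicity, then $\deg E=-\chi(M)-b$. Take $Y=(1,y)$ and a unit section $e$ of $E$. Then $Y_z\equiv c\,\bar e$ modulo $Y$, where $\omega(Y,e)=c\,dz$. So the induced metric $2|c|^2|dz|^2$ has total branching order $b$, and $\int_MK\,dM=2\pi(\chi(M)+b)=-2\pi\deg E$. Adding the two formulas,
\begin{equation}\label{eq-energy}
\int_M(|\vec H|^2+1)\,dM=-2\pi\deg(U/H_r).
\end{equation}

Now $U/H_r$ is a Lagrangian subbundle of $M\times Q$. Identify $Q$ with $\C^{2m}$ carrying the standard bilinear form. Taking real parts maps $U/H_r$ isomorphically onto $M\times\R^{2m}$, because an isotropic subspace contains no non-zero imaginary vector. Hence $c_1(U/H_r)\equiv w_2(U/H_r)=0\pmod 2$, and the degree in \eqref{eq-energy} is even. \hfill$\Box$

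\subsection{Sharpness of the bound}

\begin{proposition}\label{prop-sharp}
A minimal surface in $S^{n+2}$ or $\mathbb H^{n+2}$ of finite depth $j$ lies in a round sphere of dimension $2j+2$.
\end{proposition}

\begin{proof}
Let $v\in V$ be the constant non-null vector, and take $U_\infty$ from Lemma \ref{lem-depth}. The lattice $L=U\cap v^\perp$ contains $W_1$ and has codimension one in $U$. So $\omega$ vanishes on $L$, that is, $\partial L\subset L^\perp=U+\C v$.

Let $u$ be a section of $J=L\cap U_\infty$. Then $\partial u\in U_\infty$ is null and lies in $L^\perp\cap v^\perp$. Since $(L^\perp\cap v^\perp)/L$ is a non-null line, $\partial u\in L$. Thus $J$ is parallel.

By \eqref{eq-kernel} and \eqref{eq-sandwich}, $W_2\subset J\subset W_1$ and $\dim W_1/J\le j$. So $J^\perp=\lambda^{-1}P+W_0$ for some $P\subset V^\perp$ of rank at most $j$. As $J^\perp$ is parallel, $P$ is $D$-parallel and contains $A(V)$. Hence $V+P+\bar P$ is a constant real subspace of dimension at most $2j+4$. By analyticity it contains $V$ everywhere.
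\end{proof}

\begin{example}\label{ex-sharp}
The round sphere has depth $0$. For $1\le j\le n/2$, the spherical harmonics of degree $j+1$ define a minimal immersion $y:S^2\to S^{2j+2}\subset S^{n+2}$. Theorem \ref{th-sphere}, applied in $S^{2j+2}$, gives $\delta(y)\le j$. A basis of these harmonics together with the constant function is linearly independent, so $y$ lies in no smaller sphere. By Proposition \ref{prop-sharp}, $\delta(y)=j$.
\end{example}

\section{Proofs of the technical lemmas}

\subsection{Adjoint transforms and Lemma \ref{lem-adjoint}}
We compare both conformal Gauss maps with the plane $\Pi=\mathrm{Span}\{Y,\hat Y\}$. The use of this second harmonic map and of its loop of connections is due to H\'elein \cite{Helein}; see also \cite{Xia-Shen,Ma}.

Let $\xi$ and $\hat\xi$ be the $\Pi^\perp$-components of $Y_z$ and $\hat Y_z$. Then $Y_z\equiv\xi$ modulo $Y$, and $\hat Y_z\equiv\hat\xi$ modulo $\hat Y$. We have $\la\xi,\xi\ra=0$, and \eqref{eq-adj} is equivalent to
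\begin{equation}\label{eq-adj2}
V=\Pi\oplus\C\xi\oplus\C\bar\xi,\qquad \la\hat\xi,\hat\xi\ra=\la\xi,\hat\xi\ra=0 .
\end{equation}
Define $D^\Pi$, $A^\Pi$, $\nabla^\Pi$, $\HH^\Pi$ and $W_r^\Pi$ as in Section 2.1, with $\Pi$ in place of $V$.

(1) Let $g$ act by $\lambda^{-1}$ on $\xi$, by $\lambda$ on $\bar\xi$, and trivially on $\Pi\oplus V^\perp$. It is real and orthogonal, and maps $\HH$ onto $\HH^\Pi$. We claim that
\begin{equation}\label{eq-gauge}
g\nabla g^{-1}=\nabla^\Pi,\qquad gU=\C Y+W_1^\Pi,\qquad g\hat U=\C\hat Y+W_1^\Pi .
\end{equation}
The last two identities follow from $U=\C Y+\C\bar\xi+W_1$ and $\hat U=\C\hat Y+\C\bar\xi+W_1$.

For the first, split $\partial/\partial z$ into blocks with respect to $\Pi\oplus\C\xi\oplus\C\bar\xi\oplus V^\perp$. The diagonal blocks commute with $g$. The blocks between $\xi$ and $\bar\xi$ vanish since $\xi$ is null. The block $\Pi\to\bar\xi$ and its transpose $\xi\to\Pi$ vanish since $\la\xi,\xi\ra=\la\hat\xi,\xi\ra=0$. The block $\bar\xi\to V^\perp$ and its transpose $V^\perp\to\xi$ vanish by \eqref{eq-structure}. The other blocks carry the following factors:
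\[\begin{array}{c|ccc}
 &\ \Pi\to\xi,\ \ \bar\xi\to\Pi\ &\ \Pi\leftrightarrow V^\perp\ &\ \xi\to V^\perp,\ \ V^\perp\to\bar\xi\\ \hline
\nabla&1&\lambda^{-1}&\lambda^{-1}\\
g\nabla g^{-1}&\lambda^{-1}&\lambda^{-1}&1
\end{array}\]
The last row is that of $\nabla^\Pi$. The $d\bar z$-parts then agree by reality, which proves \eqref{eq-gauge}.

If $\hat y$ is constant, then $A^\Pi\hat Y=\hat\xi=0$, and so $A^\Pi(\Pi^\perp)\subset\C\hat Y$. Hence $\C\hat Y+W_1^\Pi$ is parallel.

Now let $\hat y$ be an immersion. Flatness of $\nabla^\Pi$ gives $D^\Pi_{\bar z}A^\Pi=0$, and $D^\Pi$ preserves the null line $\C\hat Y$. So $D^\Pi_{\bar z}\hat\xi\in\C\hat\xi$. It follows that $\hat Y_{z\bar z}$ lies in $\Pi\oplus\C\hat\xi\oplus\C\overline{\hat\xi}$, which is therefore the conformal Gauss map of $\hat y$. Thus \eqref{eq-adj2} holds with the two surfaces interchanged. The proof of \eqref{eq-gauge} did not use the Willmore equation, so it gives a second gauge $\hat g$ for $\hat y$. The required isomorphism is $g^{-1}\hat g$. This also recovers Ma's duality theorem.

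(2) The plane $\hat E=\hat U/W_1\subset V$ is isotropic and $D_{\bar z}$-invariant. Like every isotropic plane in $\C^{1,3}$, it contains exactly one real line $\hat y=[\hat Y]$, and $\hat y$ is real analytic. The line $E\cap\hat E$ is $D_{\bar z}$-invariant and $\C Y$ is not. So these two lines differ on an open dense set. There $\hat y\ne y$ and $E\cap\hat E=E\cap\hat Y^\perp=\C\bar\xi$.

From $D_{\bar z}\hat Y\in\hat E$ we get $\la\hat Y_{\bar z},\bar\xi\ra=0$, that is, $\la\hat\xi,\xi\ra=0$. Hence $\hat\xi\in\C\xi+A\hat Y$ and $\la\hat\xi,\hat\xi\ra=\la A\hat Y,A\hat Y\ra$. Write $s\equiv c\hat Y$ modulo $\C\bar\xi+W_1$, with $c\ne0$. The coefficient of $\lambda^{-2}$ in $\la\partial s,\partial s\ra$ is $c^2\la A\hat Y,A\hat Y\ra$. So $\la\hat\xi,\hat\xi\ra$ vanishes locally, and by analyticity throughout. This proves \eqref{eq-adj2}. Being conformal and real analytic, $\hat y$ is constant or an immersion on an open dense set. \hfill$\Box$

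\subsection{Proof of Lemma \ref{lem-chain}}
Put $T_b=W_0(y_0)^{(b)}$. The operator $A$ of $y_0$ kills $E$ and the constant vector of Lemma \ref{lem-vector}. That vector is generically not in $E$, as $y_0$ is not constant. So $\gamma(T_0)=\dim A(V)\le1$, and $\gamma(T_b)\le1$ for all $b$ by (G1).

We show by induction on $i$ that there is $a\le i$ such that
\[T_a\hbox{ is integral},\qquad\dim T_a/T_0=a,\qquad W_0(y_i)\subset T_a .\]
This is clear for $i=0$. By Lemma \ref{lem-adjoint}(1), $U(y_{i+1})\subset U(y_i)+\C s$ for a section $s$ of $U(y_{i+1})$, and $s\in W_0(y_i)\subset T_a$. By \eqref{eq-U},
\[\partial s\in W_0(y_{i+1})\subset T_a+\C\,\partial s .\]
In particular $\la\partial s,\partial s\ra$ has no pole. If $\partial s\in T_a$, we keep $a$. Otherwise $T_{a+1}=T_a+\C\,\partial s$, and $T_a$ is spanned by $s$ and by sections $t$ with $\partial t\in T_a$. The products
\[\la t,\partial s\ra=\la t,s\ra_z-\la\partial t,s\ra,\qquad\la s,\partial s\ra=\tfrac12\la s,s\ra_z\]
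have no pole. So $T_{a+1}$ is integral, and we replace $a$ by $a+1$.

For $i=j$ put $N=T_a^\perp\subset W_1(y)$. Since $\dim T_a/T_a^\perp=2a+4$, it is admissible of rank $a$. Repeated use of (G3) gives $N^{(a)}\subset T_0^\perp=W_1(y_0)$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem-descent}}
We have $k\ge1$, since $U$ is not parallel. Let $J=U\cap U_\infty$. As $\partial J\subset U_\infty$, the form $\omega$ vanishes on $J$. It is non-degenerate on the plane $U/W_1$, so $J+W_1\ne U$. Choose a holomorphic lattice $L$ of codimension one in $U$ which contains $J+W_1$. Either $L=J+W_1$, or $J\subset W_1$ and any holomorphic line subbundle of $U/W_1$ will do.

The plane $L^\perp/L$ has two null lines. One is $U/L$; call the other $\hat U/L$. Then $\hat U$ is a holomorphic Lagrangian lattice between $W_1$ and $W_0$. Since
\[U\subsetneq L^\perp\subset J^\perp=U+U_\infty,\]
there is a local section $s$ of $L^\perp\cap U_\infty$ which is not in $U$. It is null, so $\hat U=L+\C s$. Moreover $\partial s\in U_\infty$, so $\la\partial s,\partial s\ra$ has no pole. By Lemma \ref{lem-adjoint}(2), $\hat U$ belongs to an adjoint transform $\hat y$.

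If $\hat y$ is constant, then $y$ is minimal in $\R^{n+2}$ by Lemma \ref{lem-vector}. Otherwise $\hat U=U(\hat y)$ on an open dense set, and $\hat U\cap U_\infty\supset J+\C s$ has codimension at most $k-1$ in $\hat U$. Induction on $k$ proves the first assertion.

The lattice $\hat U$ was built from $U$, $W_1=(U^{(1)})^\perp$ and $U_\infty$ by holomorphic operations and at most one choice of a line subbundle. Such a subbundle exists globally on any Riemann surface. So if $U_\infty$ is defined on $M$, every step can be carried out for the lattices on all of $M$, and for the surfaces on an open dense set. The process stops when $\hat U$ is parallel. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem-frenet}}
Put $\gamma_i=\gamma(N^{(i)})$. This sequence is non-increasing by (G1). If $N^{(r)}$ is isotropic, then
\begin{equation}\label{eq-count}
\gamma_0+\dots+\gamma_{r-1}\le a+2,
\end{equation}
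with equality exactly when $N^{(r)}$ is Lagrangian.

(1) Let $J=N^{(a+2)}$. If $\gamma_{a+2}\ge1$, then \eqref{eq-count} forces $\gamma_0=\dots=\gamma_{a+2}=1$ with $J$ Lagrangian, contrary to (G2). So $J$ is parallel.

The flat non-degenerate bundle $J^\perp/J$ has even rank, so locally it has a parallel Lagrangian subbundle $U_\infty/J$. Since $N^\perp$ is integral, $\lambda^2N^\perp\subset N$, and $U_\infty$ is a lattice. We have $U\cap U_\infty\supset N^{(1)}$, which gives the bound unless $N$ is parallel. In that case $J=N$. We then choose $U_\infty/N$ in that family of Lagrangian subspaces of $N^\perp/N$ whose members meet $U/N$ in odd dimension, and the bound holds again.

(2) We use induction on $a$. For $a=0$ take $y_0=y$. Let $a\ge1$. Since $N^{(a+1)}$ is not parallel, $\gamma_{a+1}\ge1$. If $\gamma_0\ge2$, then \eqref{eq-count} forces $\gamma_1=\dots=\gamma_{a+1}=1$ with $N^{(a+1)}$ Lagrangian, contrary to (G2). So $\gamma_0=1$.

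The lattice $(N^{(1)})^\perp\subset N^\perp$ is integral. It therefore suffices to show that $N^{(1)}\subset W_1(\hat y)$, where $\hat y$ is $y$ or an immersed adjoint transform of $y$. For then $N^{(1)}$ is admissible of rank $a-1$ for $\hat y$, and the induction hypothesis applies to it.

By \eqref{eq-U}, $N^{(1)}\subset U$ and $N^{(2)}\subset W_0$. Also $N^{(2)}$ is isotropic, as $a\ge1$. If $N^{(2)}\subset U$, then $N^{(1)}\subset W_1$ by \eqref{eq-kernel}, and we take $\hat y=y$.

Otherwise choose a section $u$ of $N$ with $s=\partial^2u\notin U$. Then $\partial u\in U\setminus W_1$. The isotropic lattice $\hat U=W_1+N^{(2)}$ therefore equals $W_1+\C\,\partial u+\C s$ and is Lagrangian. For sections $w$ of $N$ we have $(\partial s,w)=-(s,\partial w)=0$. So $\partial s$ lies in the integral lattice $N^\perp$, and Lemma \ref{lem-adjoint}(2) gives an adjoint transform $\hat y$. It is not constant, since a parallel $\hat U\supset N$ would make $N^{(a+2)}$ isotropic. Finally $N^{(2)}\subset\hat U=U(\hat y)$, so $N^{(1)}\subset W_1(\hat y)$ by \eqref{eq-kernel}. \hfill$\Box$

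\end{document}
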